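\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}
\usepackage{hyperref}
\usepackage[utf8]{inputenc}

\providecommand{\FF}{\mathbb{F}}
\providecommand{\cM}{\mathcal{M}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{An Elementary Proof for the Chromatic Number of $qK_{2k:k}$, $q \geq 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short and self-contained proof of Ihringer's theorem that the $q$-Kneser graph $qK_{2k:k}$
  has chromatic number $q^k + q^{k-1}$ for all $k$ and all $q \geq 5$.
  The new step is a variance estimate which bounds the size of an intersecting family of $k$-spaces in $\FF_q^{2k}$
  in terms of its largest point and hyperplane degrees.
  The whole proof uses only double counting and the Cauchy-Schwarz inequality.
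\end{abstract}

\section{Introduction}

For $n \geq 2k$, disjointness defines a graph on the $k$-subsets of an $n$-set, the Kneser graph $K_{n:k}$.
Lov\'asz \cite{Lovasz1978} confirmed Kneser's conjecture that its chromatic number is $n-2k+2$.
Replacing subsets by subspaces gives the $q$-Kneser graph $qK_{n:k}$, whose vertices are the $k$-spaces of $\FF_q^n$
and whose edges are the pairs with trivial intersection. We denote its number of vertices by $\gauss{n}{k}$,
and we put $[n] = (q^n-1)/(q-1)$.

Chowdhury, Godsil and Royle \cite{CGR2006} colored $qK_{n:k}$ with $[n-k+1]$ colors, and with $q^k+q^{k-1}$ colors if $n=2k$.
They proved that this is optimal for $k=2$. For $k \geq 3$, optimality was shown by Blokhuis et al.~\cite{Blokhuis2010}
when $n > 2k$ and $(n,q) \neq (2k+1,2)$, and by Blokhuis, Brouwer and Sz\H{o}nyi \cite{Blokhuis2012}
when $n = 2k$ and either $k = 3$ or $k < q \log q - q$. Ihringer \cite{Ihringer2019} removed the restriction on $k$ for $q \geq 5$,
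and our purpose is to give a simpler proof of his result.

\begin{theorem}[Ihringer (2019)]\label{thm:chrom}
  For every prime power $q \geq 5$ and every $k \geq 1$, the graph $qK_{2k:k}$ has chromatic number $q^k + q^{k-1}$.
\end{theorem}

Subspaces of dimension $1$, $2$, $3$ and $2k-1$ of $\FF_q^{2k}$ are called \textit{points}, \textit{lines}, \textit{planes} and \textit{hyperplanes}.
Two subspaces \textit{meet} if they share a point, and an independent set of $qK_{2k:k}$ is an \textit{intersecting family}.
As in \cite{Ihringer2019}, the $k$-spaces through a point form a \textit{dictator}, and those in a hyperplane form a \textit{dual dictator}.
Both are intersecting families of size $\gauss{2k-1}{k-1}$. We call an intersecting family \textit{non-trivial}
if no dictator and no dual dictator contains it.

Blokhuis, Brouwer and Sz\H{o}nyi reduced the coloring problem to showing that non-trivial families are small,
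that is, to a weak Hilton-Milner theorem. The difficulty lies in this bound, and \cite{Ihringer2019} provides it in the following form.

\begin{theorem}[Ihringer (2019)]\label{thm:old}
  A non-trivial intersecting family of $k$-spaces in $\FF_q^{2k}$ has fewer than $c\,[k] \gauss{2k-2}{k-2}$ members,
  where one can take $c = 3$ if $q \geq 4$, and $c = 1 + 3/q$ if $q \geq 3$ and $k \geq 5$.
\end{theorem}

The proof combines the eigenvalues of two graphs of the Grassmann scheme, a stability version of Hoffman's bound,
Tokushige's theorem on cross-intersecting families \cite{Tokushige2013},
and a case analysis of the subspaces that meet all members of the family.
It treats $k=4$ separately and relies on earlier work for $k \leq 3$.
We replace all of this by two counting lemmas, which give the next result.

\begin{theorem}\label{thm:hm}
  Let $q \geq 3$ and $k \geq 3$. Every non-trivial intersecting family $Y$ of $k$-spaces in $\FF_q^{2k}$ satisfies
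  \begin{align*}
    |Y| \leq \max\left\{ [k] + q^2,\ \frac{q+1}{q-2}\,[k] \right\} \gauss{2k-2}{k-2}.
  \end{align*}
  In particular, $|Y| < \frac12 \gauss{2k-1}{k-1}$ if $q \geq 5$.
\end{theorem}

This improves the constant $3$ in Theorem \ref{thm:old}. For $k \geq 5$ our constant $1 + 3/(q-2)$ is weaker than $1 + 3/q$,
but it suffices for all cases of Theorem \ref{thm:chrom}.

Eigenvalues have recently been avoided in two neighboring problems. Li, Lv and Wen \cite{LLW2026} classify the largest
intersecting families, also for $n=2k$, by shifting. Iarovikova and Kupavskii \cite{IarK2026} use spread approximations to prove stability
for families with matching number $s \geq 2$. Our argument uses neither technique, and no cited result enters the proofs below.

Section \ref{sec:counting} fixes notation. Theorem \ref{thm:hm} is proved in Section \ref{sec:hm}, where Lemma \ref{lem:variance} is the new ingredient.
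Section \ref{sec:chrom} deduces Theorem \ref{thm:chrom}, and Section \ref{sec:future} discusses the limits of the argument.

\section{Counting Subspaces}\label{sec:counting}

Let $V = \FF_q^{2k}$ with $k \geq 2$. An $i$-space has $[i]$ points, and a subspace of codimension $i$ lies in $[i]$ hyperplanes.
For $i \leq k$, let $n_i = \gauss{2k-i}{k-i}$ be the number of $k$-spaces through a given $i$-space. Then
\begin{align*}
  \frac{n_{i+1}}{n_i} = \frac{[k-i]}{[2k-i]} \qquad (0 \leq i < k),
\end{align*}
so $V$ has $(q^k+1) n_1$ subspaces of dimension $k$. We put $L = [k] n_2$ and note that
\begin{align}
  L = \frac{[k][k-1]}{[2k-1]}\, n_1 < \frac{n_1}{q-1}. \label{eq:L}
\end{align}

Taking orthogonal complements with respect to a non-degenerate bilinear form exchanges points and hyperplanes.
It preserves incidence, permutes the $k$-spaces, and preserves the dimension of the intersection of two $k$-spaces.
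We refer to this symmetry as \textit{duality}.

\begin{lemma}\label{lem:branch}
  Let $T$ be a $k$-space and let $J$ be an $i$-space which does not meet $T$, where $i < k$.
  Then at most $[k] n_{i+1}$ of the $k$-spaces through $J$ meet $T$.
\end{lemma}
\begin{proof}
  Such a $k$-space contains the $(i+1)$-space $J + p$ for one of the $[k]$ points $p$ of $T$.
\end{proof}

\section{The Weak Hilton-Milner Theorem}\label{sec:hm}

Throughout this section, $Y$ is an intersecting family of $k$-spaces in $V$ and $y = |Y|$.
The \textit{degree} $d(p)$ of a point $p$ is the number of members of $Y$ through $p$, and the degree $d(H)$
of a hyperplane $H$ is the number of members in $H$.
We show that a large non-trivial family has small degrees, and that a family with small degrees is not large.
The first step is a branching argument of the kind that is standard for $n > 2k$, see \cite{Hsieh1975,Blokhuis2010}.

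\begin{lemma}\label{lem:degree}
  Let $k \geq 3$. If $Y$ is non-trivial and $y > L + q^2 n_2$, then all points and hyperplanes have degree at most $L/(q-1)$.
\end{lemma}
\begin{proof}
  By duality it suffices to consider a point $p$. Choose $T \in Y$ with $p \notin T$. Lemma \ref{lem:branch} gives $d(p) \leq L$.

  Suppose that two distinct lines through $p$ both meet all members of $Y$.
  A member which misses $p$ meets them in two distinct points, so it contains one of the $q^2$ lines
  that lie in their plane and miss $p$. Hence $y \leq L + q^2 n_2$, contrary to our assumption.

  Every member through $p$ contains one of the $[k]$ lines joining $p$ to a point of $T$.
  By the previous paragraph, each of these lines, with at most one exception, misses some member of $Y$,
  and so lies in at most $[k] n_3$ members by Lemma \ref{lem:branch}. Any line lies in at most $n_2$ members.
  Using $[k] - 1 = q[k-1]$ and $[2k-2] = (q^{k-1}+1)[k-1]$, we get
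  \begin{align*}
    d(p) \leq n_2 + ([k]-1)[k] n_3 = n_2 + \frac{q[k-2]}{q^{k-1}+1}\, L = n_2 + \frac{L}{q-1} - \frac{q+1}{q-1} \cdot \frac{L}{q^{k-1}+1}.
  \end{align*}
  This is at most $L/(q-1)$, because $L = [k] n_2 \geq (q^{k-1}+1) n_2$.
\end{proof}

For the second step we fix a member $T$ and group the points outside $T$ by their span with $T$.
The average degrees of these classes are controlled by the hyperplanes through $T$.
The variance within the classes is small because all members meet $T$;
the calculation behind this is the usual one for group divisible designs \cite{BoseConnor1952}.

\begin{lemma}\label{lem:variance}
  If all points and hyperplanes have degree at most $D$, then
  \begin{align*}
    \frac{q-2}{q-1}\, y \leq L + 2D.
  \end{align*}
\end{lemma}
\begin{proof}
  We may assume that $y > 2D$. Two members $S, S'$ have $[\dim(S \cap S')] \geq 1$ common points
  and lie in equally many common hyperplanes. Summing over all ordered pairs $(S,S') \in Y^2$ gives
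  \begin{align}
    Q := \sum_p d(p)^2 = \sum_H d(H)^2 \geq y^2. \label{eq:Q}
  \end{align}
  Fix $T \in Y$. The points outside $T$ are partitioned into classes $U \setminus T$ of size $q^k$, where $U$ runs over the $(k+1)$-spaces through $T$.
  Put $c(U) = \sum_{p \in U \setminus T} d(p)$, and put $e(p) = d(p) - q^{-k} c(U)$ for $p \in U \setminus T$.
  Then $e$ sums to zero on every class, so
  \begin{align}
    Q = \sum_{p \in T} d(p)^2 + \Delta + q^{-k} \sum_U c(U)^2,
    \qquad \text{where } \Delta := \sum_{p \notin T} e(p)^2 = \sum_{p \notin T} d(p) e(p). \label{eq:split}
  \end{align}

  \textit{The variance.} Let $\cM$ be the set of all $k$-spaces which meet $T$, so that $Y \subseteq \cM$.
  The stabilizer of $T$ in $\mathrm{GL}(V)$ is transitive on the points outside $T$ and on the lines missing $T$.
  Hence all points outside $T$ lie in the same number $r$ of elements of $\cM$, and $r \leq L$ by Lemma \ref{lem:branch}.
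  Two points from different classes span a line missing $T$, so they lie in a constant number $\lambda$ of elements of $\cM$.
  Two distinct points from the same class span a line meeting $T$, so they lie in $n_2$ elements of $\cM$.
  The products $e(p) e(p')$ sum to $0$ over the ordered pairs of the first kind, and to $-\Delta$ over those of the second kind.
  With $e(S) = \sum_{p \in S \setminus T} e(p)$, it follows that
  \begin{align*}
    \sum_{S \in \cM} e(S)^2 = r \Delta + \lambda \cdot 0 - n_2 \Delta \leq L \Delta.
  \end{align*}
  As $\Delta = \sum_{S \in Y} e(S)$, the Cauchy-Schwarz inequality gives $\Delta^2 \leq y L \Delta$. Thus
  \begin{align}
    \Delta \leq yL. \label{eq:within}
  \end{align}

  \textit{The class sums.} A member $S$ with $\dim(S \cap T) = j$ has $[j+1] - [j] = q^j$ points in $U \setminus T$ if $U \subseteq S + T$, and none otherwise.
  Let $S'$ be a member with $\dim(S' \cap T) = j'$, and let $h$ be the codimension of $S + S' + T$.
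  Then $(S+T) \cap (S'+T)$ has dimension $2k - j - j' + h$, so it contains $[k-j-j'+h]$ of the spaces $U$.
  Therefore the pair $(S, S')$ contributes
  \begin{align*}
    q^{j+j'-k}\, [k-j-j'+h] < \frac{q^h}{q-1} = [h] + \frac{1}{q-1}
  \end{align*}
  to $q^{-k} \sum_U c(U)^2$. Since $[h]$ is the number of hyperplanes containing $S$, $S'$ and $T$, summing over $Y^2$ gives
  \begin{align}
    q^{-k} \sum_U c(U)^2 \leq \sum_{H \supseteq T} d(H)^2 + \frac{y^2}{q-1}. \label{eq:between}
  \end{align}

  \textit{Averaging.} By \eqref{eq:split}, \eqref{eq:within} and \eqref{eq:between}, every $T \in Y$ satisfies
  \begin{align*}
    Q \leq \sum_{p \in T} d(p)^2 + \sum_{H \supseteq T} d(H)^2 + yL + \frac{y^2}{q-1}.
  \end{align*}
  The average of the first sum over $T \in Y$ is $\frac1y \sum_p d(p)^3 \leq DQ/y$, and the same bound holds for the second sum.
  Together with \eqref{eq:Q} and $y > 2D$, this yields
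  \begin{align*}
    y^2 - 2Dy \leq \left(1 - \frac{2D}{y}\right) Q \leq yL + \frac{y^2}{q-1}.
  \end{align*}
  Dividing by $y$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hm}]
  Either $y \leq L + q^2 n_2$, or Lemma \ref{lem:degree} allows us to take $D = L/(q-1)$ in Lemma \ref{lem:variance},
  which gives $y \leq \frac{q+1}{q-2} L$. This is the stated bound.
  If $q \geq 5$, then $\frac{q+1}{q-2} \leq 2$. As $q^2 \leq [k]$, we obtain $y \leq 2L$, and $2L < n_1/2$ by \eqref{eq:L}.
\end{proof}

\section{The Chromatic Number}\label{sec:chrom}

The passage from Theorem \ref{thm:hm} to Theorem \ref{thm:chrom} is due to Blokhuis, Brouwer and Sz\H{o}nyi \cite{Blokhuis2012},
and \cite{Ihringer2019} quotes it from there. We prove it in full, without claiming novelty.
Call two $k$-spaces \textit{close} if their intersection has dimension $k-1$. Each $k$-space is close to $[k]([k+1]-1) = q[k]^2$ others.

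\begin{lemma}\label{lem:close}
  Let $B$ be a set of $q^k + q^{k-1} - \epsilon$ points and hyperplanes, and let $Z$ be the set of $k$-spaces incident with no element of $B$.
  A $k$-space $X$ which is incident with exactly one element of $B$ is close to at least $\epsilon q^{k-1}$ elements of $Z$.
\end{lemma}
\begin{proof}
  By duality we may assume that the element of $B$ incident with $X$ is a point $p$. Let $B$ consist of $a$ points and $b$ hyperplanes.
  Let $R$ be one of the $q^{k-1}$ subspaces of $X$ which have dimension $k-1$ and miss $p$, and let $t(R)$ be the number of hyperplanes of $B$ through $R$.
  No hyperplane of $B$ contains $X$, so each contains at most one such $R$. Hence $\sum_R t(R) \leq b$.

  The $k$-spaces through $R$ are the $[k+1]$ points of $V/R$. No point of $B$ lies in $R$, so each point of $B$ is incident with just one of them.
  The hyperplanes of $B$ contain at most $[k-1] + t(R) q^{k-1}$ of them,
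  since one hyperplane of $V/R$ has $[k-1] + q^{k-1}$ points and every further one adds at most $q^{k-1}$.
  So $R$ lies in at least
  \begin{align*}
    [k+1] - [k-1] - a - t(R) q^{k-1} = \epsilon + b - t(R) q^{k-1}
  \end{align*}
  elements of $Z$. As $X \notin Z$, each of these intersects $X$ exactly in $R$. Summing over $R$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chrom}]
  For $k = 1$ the graph is complete on $q+1$ vertices, so let $k \geq 2$.

  We first recall the coloring from \cite{CGR2006}. Fix a $k$-space $K$ in a $(k+1)$-space $U$.
  The colors are the $q^k$ points of $U \setminus K$ and the $q^{k-1}$ hyperplanes which contain $K$ but not $U$.
  If a $k$-space $S$ has no point in $U \setminus K$, then $S \cap U = S \cap K$, so $\dim(S+U) = \dim(S+K) + 1$,
  and some hyperplane contains $S + K$ but not $U$. Thus every $k$-space can be given a color incident with it, and this coloring is proper.

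  Now take any proper coloring with at most $q^k + q^{k-1}$ colors.
  For each color class contained in a dictator or a dual dictator, choose a point or hyperplane incident with all its members.
  Let $B$ be the set of chosen elements and write $|B| = q^k + q^{k-1} - \epsilon$, where $\epsilon \geq 0$.
  It suffices to show that $\epsilon = 0$.

  Let $Z$ and $W$ be the sets of $k$-spaces incident with no element and with exactly one element of $B$, respectively.
  At most $\epsilon$ color classes are non-trivial, and they cover $Z$. Hence
  \begin{align*}
    |Z| \leq \epsilon n_1/2.
  \end{align*}
  For $k \geq 3$ this follows from Theorem \ref{thm:hm}. For $k = 2$ there are no non-trivial classes,
  as pairwise meeting lines pass through a common point or lie in a common plane.

  Each element of $B$ is incident with $n_1$ of the $(q^k+1) n_1$ spaces of dimension $k$.
  Counting incidences gives $|B| n_1 \geq |W| + 2\left((q^k+1) n_1 - |W| - |Z|\right)$, and so
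  \begin{align*}
    |W| \geq \left(2q^k + 2 - |B| - \epsilon\right) n_1 > (q-1) q^{k-1} n_1.
  \end{align*}
  Finally, we count the close pairs in $W \times Z$ using Lemma \ref{lem:close}:
  \begin{align*}
    \epsilon (q-1) q^{2k-2} n_1 \leq \epsilon q^{k-1} |W| \leq q [k]^2 |Z| \leq \frac{q^{2k+1}}{(q-1)^2} \cdot \frac{\epsilon n_1}{2}.
  \end{align*}
  If $\epsilon > 0$, then this says $(1 - 1/q)^3 \leq 1/2$. But $(1-1/q)^3 \geq 64/125$ for $q \geq 5$. Hence $\epsilon = 0$.
\end{proof}

Since $\epsilon = 0$, the proof also shows that no optimal coloring has a non-trivial color class.

\section{Future Work}\label{sec:future}

We used $q \geq 5$ twice: to obtain the factor $\frac12$ in Theorem \ref{thm:hm}, and in the inequality $(1-1/q)^3 > \frac12$.
Both estimates fail for $q = 4$, so smaller fields call for sharper counts in Sections \ref{sec:hm} and \ref{sec:chrom}.

Ihringer and Kupavskii \cite{IK2026} list the exact Hilton-Milner theorem for $n = 2k$ as an open problem.
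For $k \geq 4$ and large $q$, the bound in Theorem \ref{thm:hm} is $(1 + O(1/q))L$, which agrees asymptotically with the candidate extremal families.
It would be interesting to know whether a refinement of Lemma \ref{lem:variance} gives the exact value.

\end{document}
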